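# On the C\*-algebras which are inductive limits of direct sums of simple C\*-algebras

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a separable, exact, quasidiagonal, $\mathcal Z$-stable C\*-algebra is an inductive limit of finite direct sums of unital simple C\*-algebras if and only if each of its ideals has a quasicentral approximate unit of projections. The ideal lattice is arbitrary, and neither nuclearity nor the UCT is assumed. If the algebra is nuclear and its ideals satisfy the UCT, the summands can be taken classifiable. We deduce an abstract characterization of the $\mathcal Z$-stable ATAI algebras. They are exactly the $\mathcal Z$-stable $\mathcal{AHD}$ algebras with the ideal property, and they include all $\mathcal Z$-stable locally homogeneous algebras with the ideal property. The Gong–Jiang–Li classification therefore applies to a class defined without inductive limits (see Corollary 4.3).

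## 1. Introduction

Simple AH algebras with no dimension growth were classified in [EGL]. Lin showed how to recognize them without being given an inductive system. They are the simple separable nuclear TAI algebras with the UCT [Lin1], and every simple locally AH algebra with slow dimension growth is one of them [Lin2]. The simple theory now needs only nuclearity, $\mathcal Z$-stability and the UCT (see [CGSTW]).

A C\*-algebra has the *ideal property* if each ideal is generated by its projections. Gong, Jiang and Li [GJL] classified the $\mathcal{AHD}$ algebras with this property. Their invariant $Inv(A)$ consists of scaled ordered total K-theory, together with the traces and Hausdorffized algebraic $K_1$-groups of the corners. The class contains the AH algebras with the ideal property and no dimension growth (see [GJLP] and [GJL, 1.6]). Fang [Fa] and Jiang [Jiang] studied limits of direct sums of simple TAF and TAI algebras, and Cui, Jiang and Li [CJL] proved that these ATAI algebras are $\mathcal{AHD}$. All these theorems start from a given inductive limit decomposition. They do not say which C\*-algebras have one, or whether the theorem of [CJL] has a converse.

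We answer both questions for $\mathcal Z$-stable algebras. Theorem 4.1 characterizes the limits of direct sums of simple algebras among all exact quasidiagonal ones. Theorem 4.2 is the counterpart, for the ideal property, of Lin's two recognition theorems, and it contains the converse of [CJL]. Our hypothesis on the ideals is analytic, and we do not give a K-theoretic criterion for it.

The proof of Theorem 4.1 uses no classification of non-simple algebras. We first cut a finite set into pieces, each of which looks almost the same in all irreducible representations (Lemma 3.4). The main step is to perturb such a piece so that it looks exactly the same in all of them (Lemma 3.6). Iterating this produces a simple subalgebra.

Several ingredients have antecedents. Our variation $\omega$ is a stable form of the weak variation of [EG]. Lemma 3.2 is an excision argument in the style of [KR]. Simplicity is forced by inserting a small constant copy of a faithful representation, as in [Go2] and [Da3], although we must do this along paths. The UCT is detected by Kirchberg subalgebras, as in [Da2]. Lemma 3.11(1) adapts an argument of Pasnicu [Pa]. For continuous fields of Kirchberg algebras over zero-dimensional spaces, a decomposition like ours was found in [DP].

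## 2. Preliminaries And Definitions

**2.1.** Apart from $B(H)$ and sequence algebras, all C\*-algebras are separable. Ideals are closed and two-sided, and tensor products are minimal. We write ucp for unital completely positive.

A *tuple* is a finite tuple $x=(x_i)$ of self-adjoint elements. Operations on tuples are entrywise, $\|x\|=\max_i\|x_i\|$, and $x^{(N)}$ is the direct sum of $N$ copies of $x$. A tuple $c$ in $M_k$ is also regarded as a tuple in $M_k(B)$ for unital $B$.

We write $F\subset_\varepsilon D$ if each element of $F$ is within $\varepsilon$ of $D$. An algebra is *locally in* a class if, for every finite subset $F$ and every $\varepsilon>0$, we have $F\subset_\varepsilon D$ for some subalgebra $D$ in the class. A unital homomorphism $\phi:C\to B$ is *full* if $\pi\phi$ is faithful for every irreducible representation $\pi$ of $B$. A subalgebra is full if its inclusion is.

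**Definition 2.2.** $A$ has the *quasidiagonal ideal property* if every ideal of $A$, including $A$, has an approximate unit of projections $(p_n)$ with $\|[p_n,a]\|\to0$ for all $a\in A$.

This implies the ideal property and passes to quotients. It passes to corners $pAp$, because $pp_np$ is close to a projection.

**2.3.** Let $\mathcal I$ be the class of finite direct sums of algebras $M_n$ and $M_n(C[0,1])$. A unital simple algebra is *TAI* if the following holds. For every tuple $x$, $\varepsilon>0$, $m\in\mathbb N$ and nonzero $a\geq0$, there is a subalgebra $I\in\mathcal I$ with unit $p$ such that
$$\|[p,x]\|<\varepsilon,\quad pxp\subset_\varepsilon I,\quad m[1-p]\le[p],\quad 1-p\precsim a .$$
An *ATAI algebra* is an inductive limit of finite direct sums of unital simple nuclear TAI algebras with the UCT.

Let $I_k=\{f\in C([0,1],M_k):f(0),f(1)\in\mathbb C1\}$. An *$\mathcal{AHD}$ algebra* is an inductive limit of finite direct sums of algebras $M_l(I_k)$ and $PM_n(C(X))P$. Here $X$ is a point, $[0,1]$, $S^1$, or the 2-complex $T_{II,k}$ with $H^1=0$ and $H^2=\mathbb Z/k$.

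Let $\mathcal H$ be the class of finite direct sums of quotients of $M_l(I_k)$ and of $PM_n(C(X))P$, where now $X$ is any compact metrizable space. This class is closed under quotients and corners.

We use four classes of nonzero algebras:

- $\mathcal S_1$: the unital, simple, exact, quasidiagonal, $\mathcal Z$-stable C\*-algebras;
- $\mathcal S_2$: the nuclear members of $\mathcal S_1$;
- $\mathcal S_3$: the members of $\mathcal S_2$ satisfying the UCT;
- $\mathcal S_4$: the TAI members of $\mathcal S_3$.

**Definition 2.4.** Let $B$ be unital with $T(B)\neq\emptyset$. Write $\hat g$ for the image of $g\in K_0(B)$ in the real space $\mathrm{Aff}\,T(B)$, and $<$ for strict pointwise inequality. We say that $B$ has *tracial interpolation* if, whenever $f\in \mathrm{Aff}\,T(B)$ and $g_1,g_2\in K_0(B)$ satisfy $f<\hat g_1,\hat g_2$, there is $g\in K_0(B)$ with $f<\hat g<\hat g_1,\hat g_2$.

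**Definition 2.5.** For tuples $x$ on $H$ and $y$ on $H'$, write $x\prec_\varepsilon y$ if there are a Hilbert space $H''$ and an isometry $V:H\to H'\otimes H''$ with $\|(y\otimes1)V-Vx\|\le\varepsilon$.

Let $x$ be a tuple in a unital algebra $B$. A tuple $c$ in some $M_k$ is an *$\varepsilon$-model* for $x$ if
$$c\prec_\varepsilon\pi(x)\prec_\varepsilon c\qquad\text{for every irreducible representation }\pi\text{ of }B.$$
The *variation* $\omega_B(x)$ is the infimum of the $\varepsilon$ for which an $\varepsilon$-model exists.

The following facts are immediate.

- Errors add when the relations $\prec$ are composed.
- If $x_\lambda\prec_\varepsilon y$ for all $\lambda$, then $\bigoplus x_\lambda\prec_\varepsilon y$.
- If $\|x-y\|\le\varepsilon$, then $x\prec_\varepsilon y$.
- If $p$ is a projection with $\|[p,x]\|\le\varepsilon$, then $pxp\prec_\varepsilon x$, where $pxp$ acts on the range of $p$.

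**2.6.** We use the following known results.

(a) If $C\subset B(H)$ is exact, quasidiagonal and contains no nonzero compact operator, then every finite subset of $C$ is arbitrarily close to a finite-dimensional subalgebra of $B(H)$ [Da1].

(b) A unital exact algebra $A$ embeds unitally in $\mathcal O_2$. Its quotients are exact, and each finite-dimensional operator system in a quotient has a ucp lift to $A$ (Kirchberg, Effros–Haagerup; see [BO], [Ro1]).

(c) For nuclear algebras, the UCT is Morita invariant and has the two-out-of-three property in extensions. A nuclear algebra which is locally in the class of nuclear UCT algebras satisfies the UCT [Da2].

(d) Let $C$ be unital and nuclear, and let $B$ be unital and $\mathcal O_\infty$-stable. Each unit-preserving class in $KK(C,B)$ is realized by a full unital homomorphism, unique up to approximate unitary equivalence (Kirchberg, Phillips; see [Ga, Theorems A and B]).

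(e) Every countable triple $(K_0,[1],K_1)$ is realized by a unital UCT Kirchberg algebra. Such an algebra is a unital inductive limit of ones with finitely generated K-theory [Ro1, 4.3.3 and 8.4.13]. The latter are weakly semiprojective [Sp], as are the algebras in $\mathcal I$ and the dimension drop algebra $Z_{2,3}\subset\mathcal Z$.

(f) Let $C$ be unital, nuclear and UCT, and let $S\in\mathcal S_3$. Up to approximate unitary equivalence, unital embeddings $C\to S$ correspond bijectively to the morphisms of the total invariant $\underline KT_u$ that send traces to faithful traces. Every morphism of Elliott invariants with this property is realized by a unital embedding. Moreover, $\mathcal S_3$ is classified by $KT_u=(K_0,[1],K_1,T,\rho)$ [CGSTW, Theorems A, B and Corollary C]. Every such invariant with countable groups and a nonempty metrizable Choquet simplex occurs in $\mathcal S_3$ (see [Ell], [CGSTW]).

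(g) $\mathcal Z$-stability passes to corners, quotients and inductive limits. If $B$ is $\mathcal Z$-stable, there are isomorphisms $B\otimes\mathcal Z\to B$ taking $b\otimes1$ arbitrarily close to $b$ for $b$ in a given finite set [TW]. A unital algebra is $\mathcal Z$-stable if $Z_{2,3}$ maps unitally into its central sequence algebra [DT]. Algebras in $\mathcal S_1$ have strict comparison [Ro2].

(h) A unital, simple, nuclear, stably finite UCT algebra is quasidiagonal [TWW].

(i) Algebras in $\mathcal S_4$ are AH [Lin1]. Conversely, let $S\in\mathcal S_3$. Suppose that $K_0(S)$ has Riesz interpolation, that $K_0(S)/\mathrm{tor}\not\cong\mathbb Z$, and that extreme traces induce extreme states on $K_0(S)$. Then $S$ has the Elliott invariant of a simple AH algebra with slow dimension growth [Vi], so $S\in\mathcal S_4$ by [Lin2] and (f).

## 3. Local approximation lemmas

**Lemma 3.1.** *Let $B\subset B(H)$ be unital, let $x$ be a tuple in $B$, and let $c$ be a tuple in $M_k$ with $x\prec_\varepsilon c$. Let $\varepsilon'>\varepsilon$.*

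*(1) There is $\delta>0$ with the following property. If $\psi:\mathrm{span}\{1,x_i,x_i^2\}\to B(H')$ is ucp and $x'$ is a tuple on $H'$ with $\|\psi(x)-x'\|<\delta$ and $\|\psi(x^2)-x'^2\|<\delta$, then $x'\prec_{\varepsilon'}c$. In particular $\rho(x)\prec_{\varepsilon'}c$ for every unital representation $\rho$ of $B$.*

*(2) If $B$ is a unital subalgebra of a nuclear algebra $\mathcal N$, there is an isometry $w\in M_{km,1}(\mathcal N)$, for some $m$, with $\|(c\otimes1_m)w-wx\|<\varepsilon'$.*

**Proof.** For a ucp map $\beta$ on $M_k$, put
$$\Delta_i(\beta,x)=\beta(c_i^2)-\beta(c_i)x_i-x_i\beta(c_i)+x_i^2 .$$
If $\beta=V^*(\,\cdot\otimes1)V$, then $\Delta_i=R_i^*R_i$ with $R_i=(c_i\otimes1)V-Vx_i$. Hence $x\prec_\varepsilon c$ holds exactly when some ucp $\beta:M_k\to B(H)$ has $\|\Delta_i(\beta,x)\|\le\varepsilon^2$ for all $i$.

Let $\Psi$ be a ucp map on $B(H)$ with $\Psi(x)$ close to $x'$ and $\Psi(x^2)$ close to $x'^2$. By the Schwarz inequality, $\Psi(bx_i)$ is close to $\Psi(b)x'_i$, uniformly for $b$ in a bounded set. So $\Delta_i(\Psi\beta,x')$ is close to $\Psi(\Delta_i(\beta,x))$.

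For (1), let $\Psi$ be an Arveson extension of $\psi$. For (2), approximate the inclusion $B\to\mathcal N$ by ucp maps $B\to M_n\to\mathcal N$, and extend the first map to $B(H)$. This gives $\Psi:B(H)\to\mathcal N$, and we take $x'=x$. Every ucp map $M_k\to\mathcal N$ has the form $w^*(\,\cdot\otimes1_m)w$. ∎

**Lemma 3.2.** *Let $x$ be a tuple in a unital algebra $B$, let $c$ be a tuple in $M_k$, and let $\varepsilon'>\varepsilon$.*

*(1) If $\pi_0$ is irreducible and $c\prec_\varepsilon\pi_0(x)$, there is $h\in B_+$ with $\pi_0(h)\ne0$ such that $c\prec_{\varepsilon'}\pi(x)$ for every irreducible $\pi$ with $\pi(h)\neq0$.*

*(2) Let $e\in B$ be a projection such that $c\prec_\varepsilon\pi(x)$ for every irreducible $\pi$ with $\pi(e)\ne0$. Then there is $v\in M_{N,k}(B)$, for some $N$, with $v^*v=1_k\otimes e$ and $\|x^{(N)}v-vc\|<\varepsilon'$.*

**Proof.** Fix $\varepsilon_1\in(\varepsilon,\varepsilon')$, and fix $\delta\in(0,1)$ with
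$$(\varepsilon_1^2+\delta)^{1/2}+\delta(\|x\|+\|c\|)<\varepsilon' .$$
Suppose $c\prec_\varepsilon\pi_0(x)$. There is an isometry $V:\mathbb C^k\to H_{\pi_0}^N$, with $N$ finite, that intertwines $c$ and $\pi_0(x)^{(N)}$ to within $\varepsilon_1$. Fix a unit vector $\xi\in H_{\pi_0}$ with vector state $\varphi$. By Kadison transitivity, $V=\pi_0(b)(1_k\otimes\xi)$ for some $b\in M_{N,k}(B)$. In $M_k(B)$, put
$$T_0=b^*b-1,\qquad T_i=(x_i^{(N)}b-bc_i)^*(x_i^{(N)}b-bc_i).$$
Applying $\varphi$ entrywise gives $\varphi(T_0)=0$ and $\|\varphi(T_i)\|\le\varepsilon_1^2$.

By excision of pure states [BO, 1.4.10], there is a positive contraction $a$ with $\varphi(a)=1$ and $\|aTa-\varphi(T)\otimes a^2\|<\delta/4$ for each of these $T$. Here elements of $B$ act diagonally. Take a continuous $\gamma:[0,1]\to[0,1]$ that vanishes on $[0,\frac12]$ and has $\gamma(1)=1$. Put $h=a\gamma(a)$. Then $\pi_0(h)\xi=\xi$ and $\gamma(a)^2\le4h^2$, so
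$$-\delta h^2\le hT_0h\le\delta h^2,\qquad hT_ih\le(\varepsilon_1^2+\delta)h^2. \tag{$*$}$$

For (1), choose a vector $\zeta$ with $\|\pi(h)\zeta\|=1$, and put $V'=\pi(bh)(1_k\otimes\zeta)$. By $(*)$, $\|V'^*V'-1\|\le\delta$, and $V'$ intertwines to within $(\varepsilon_1^2+\delta)^{1/2}$. Its polar part is the required isometry.

For (2), the elements $h$ obtained from all $\pi_0$ with $\pi_0(e)\neq0$ generate an ideal containing $e$. So $e=\sum_j z_j^*h_j^2z_j$ for finitely many $h_j$, repetitions allowed, and some $z_j\in Be$. Stack the matrices $b_jh_jz_j$ into one matrix $v_0$. By $(*)$, $\|v_0^*v_0-1_k\otimes e\|\le\delta$, and $v_0$ intertwines to within $(\varepsilon_1^2+\delta)^{1/2}$. Take its polar part. ∎

**Lemma 3.3.** *(1) If $\theta:B\to B'$ is a unital homomorphism, then $\omega_{B'}(\theta(x))\le\omega_B(x)$.*

*(2) Let $C$ be unital, exact and quasidiagonal. For each tuple $x$ in $C$ and each $\varepsilon>0$ there is a matrix tuple $c$ with $c\prec_\varepsilon\rho(x)\prec_\varepsilon c$ for every faithful unital representation $\rho$ on a separable space. Hence $\omega_B(\phi(x))=0$ for every full $\phi:C\to B$.*

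**Proof.** (1) Let $c$ be a model. Lemma 3.2(2) with $e=1$ gives the lower relation in every representation of $B$, with arbitrarily small loss. Lemma 3.1(1), applied to the direct sum of the irreducible representations, gives the upper relation.

(2) Represent $C$ faithfully without nonzero compact operators. By 2.6(a), $x$ is within $\varepsilon/2$ of a tuple in a unital finite-dimensional algebra. Let $c$ be the image of this tuple in a faithful finite-dimensional representation of that algebra. By Voiculescu's theorem, $\rho\otimes1_{\ell^2}$ is approximately unitarily equivalent to the chosen representation of $C$. ∎

**Lemma 3.4.** *Let $A$ be unital, exact and quasidiagonal, with the quasidiagonal ideal property. For every tuple $x$ and every $\varepsilon>0$ there are nonzero projections $q_1,\dots,q_r$ with sum $1$ such that*
$$\Big\|x-\sum_jq_jxq_j\Big\|<\varepsilon,\qquad\omega_{q_jAq_j}(q_jxq_j)<\varepsilon\quad\text{for all }j.$$

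**Proof.** Call $(A,x)$ *$\varepsilon$-divided* if the conclusion holds or $A=0$.

*Step 1.* Let $I$ be an ideal. Let $\psi_n:A\to B_n$ be ucp maps that are asymptotically multiplicative and tend to zero on $I$. We claim that if $(A/I,x+I)$ is $\varepsilon$-divided, then so is $(B_n,\psi_n(x))$ for large $n$.

The $\psi_n$ induce a unital homomorphism $\theta:A/I\to\prod B_n/\bigoplus B_n$. Lift the $\theta(q_j)$ to partitions of unity $(q_{j,n})_j$, and discard any zero terms. The first inequality holds for large $n$.

Fix $j$. Put $y=q_j(x+I)q_j$ and $y_n=q_{j,n}\psi_n(x)q_{j,n}$, and let $c$ be a model for $y$ with error below $\varepsilon$. Lemma 3.2(2) gives an isometry $v$ over $q_j(A/I)q_j$. Its image $\theta(v)$ lifts to isometries over $q_{j,n}B_nq_{j,n}$, and these give the lower relation for $y_n$.

For the upper relation, use 2.6(b) to choose a ucp lift $\ell$ of $\mathrm{span}\{1,q_j,y_i,y_i^2\}$ to $A$. The completely positive maps $q_{j,n}\psi_n(\ell(\cdot))q_{j,n}$ send $q_j,y,y^2$ asymptotically to $q_{j,n},y_n,y_n^2$. Normalize them and apply Lemma 3.1(1). This proves the claim.

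*Step 2.* Every quotient $A/I$ is quasidiagonal. Indeed, let $(p_n)$ be as in Definition 2.2 for $I$. Then $\|(1-p_n)a(1-p_n)\|\to\|a+I\|$. Compose a local ucp lift, compression by $1-p_n$, and an almost multiplicative, almost isometric ucp map into a matrix algebra. Then extend to $A/I$ by Arveson's theorem.

*Step 3.* Suppose the lemma fails. Apply Step 1 to quotient maps. By separability, it shows that the ideals $I$ for which $(A/I,x+I)$ is not $\varepsilon$-divided are closed under suprema of chains. Dividing by a maximal one, we may assume that $A\neq0$ is not $\varepsilon$-divided but all its proper quotients are.

The space $\mathrm{Prim}(A)$ is Baire, and the functions $Q\mapsto\|a+Q\|$ are lower semicontinuous. By separability they are all continuous at some point $P=\ker\pi_0$. Lemma 3.3(2) for $A/P$ gives $c$ with $c\prec_{\varepsilon/4}\pi_0(x)\prec_{\varepsilon/4}c$.

Let $\ell$ be a ucp lift to $A$ of the span of $1$, $x_i+P$ and $x_i^2+P$. The elements $\ell(x_i+P)-x_i$ and $\ell(x_i^2+P)-x_i^2$ lie in $P$. So they are as small as we like modulo every $Q$ near $P$. By Lemmas 3.1(1) and 3.2(1),
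$$c\prec_{\varepsilon/2}\pi(x)\prec_{\varepsilon/2}c$$
whenever $\pi$ is irreducible with kernel in a certain open neighbourhood of $P$. The corresponding ideal contains a nonzero projection $e$. Let $J$ be the ideal generated by $e$, and let $(p_n)$ be as in Definition 2.2 for $J$. Take $v$ from Lemma 3.2(2), with error below $2\varepsilon/3$.

Each irreducible representation of $p_nAp_n$ is the compression of an irreducible representation $\pi$ of $A$ with $\pi(e)\ne0$. We have $\|[p_n,x]\|\to0$. Also $\|p_n^{(N)}v-v\|\to0$, since $v$ has entries in $J$. The first fact gives the upper relation for $p_nxp_n$. The second, applied to $\pi(v)(1_k\otimes\xi)$ with $\xi$ a unit vector in the range of $\pi(e)$, gives the lower relation. Both estimates are uniform in $\pi$. Thus $\omega_{p_nAp_n}(p_nxp_n)<\varepsilon$ for large $n$.

The quotient $A/J$ is $\varepsilon'$-divided for some $\varepsilon'<\varepsilon$. By Step 1, so is the compression of $(A,x)$ by $1-p_n$, for large $n$. Adding $p_n$ to that partition shows that $(A,x)$ is $\varepsilon$-divided, a contradiction. ∎

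**Lemma 3.5.** *Every nuclear algebra $E$ is a quotient of a contractible nuclear algebra $L$ whose unitization $L^\sim$ embeds unitally in $\mathcal Z$. Also, $Z_N=\{f\in C([0,2],M_N):f(0)\in\mathbb C1\}$ embeds unitally in $\mathcal Z$.*

**Proof.** The cone over $E$ is quasidiagonal [Vo], so it embeds in some $\prod M_{k_n}/\bigoplus M_{k_n}$. Its preimage $R\subset\prod M_{k_n}$ is nuclear, has a faithful tracial state, and maps onto $E$. Put $L=C_0(0,1]\otimes R$. Both $L^\sim$ and $Z_N$ are nuclear, are homotopy equivalent to $\mathbb C$, and have a faithful trace. Apply 2.6(f). ∎

The next lemma is the main step.

**Lemma 3.6.** *Let $B$ be unital and exact, and let $\omega_B(x)<\varepsilon$. There are a unital exact quasidiagonal algebra $C$, a tuple $z$ in $C$, and a full unital homomorphism $\phi:C\to B\otimes\mathcal Z$ such that*
$$\omega_C(z)<8\varepsilon,\qquad\|\phi(z)-x\otimes1\|<8\varepsilon .$$
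*If $B$ is nuclear, so is $C$. If $B$ is nuclear and satisfies the UCT, so does $C$.*

**Proof.** Let $c$ in $M_k$ be a model for $x$ with error below $\varepsilon$.

*Step 1. We make $c$ an exact summand at the end of a path.* By Lemma 3.2(2) there is an isometry $v\in M_{N,k}(B)$ with $\|x^{(N)}v-vc\|<\varepsilon$. Increasing $N$ by one, we may assume that the last row of $v$ is zero. Put $e=vv^*$ and $D_1=(1-e)M_N(B)(1-e)$, a full corner. Put
$$x'=(1-e)x^{(N)}(1-e)+vcv^* .$$
Then $\|[e,x^{(N)}]\|<\varepsilon$ and $\|x'-x^{(N)}\|<2\varepsilon$. Define
$$C_1=\{b\in C([0,1],M_N(B)):\ b(0)\in1_N\otimes B,\ \ b(1)\in D_1+vM_kv^*\}.$$
Let $\chi:C_1\to M_k$ be the homomorphism $\chi(b)=v^*b(1)v$. The tuple $y(t)=(1-t)x^{(N)}+tx'$ lies in $C_1$, and $\chi(y)=c$. There is an extension
$$0\to C_0(0,1)\otimes M_N(B)\to C_1\to B\oplus D_1\oplus M_k\to0 .$$
So in an irreducible representation of $C_1$, the image of $y$ has one of four forms, with $\pi$ an irreducible representation of $B$:

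- a tuple within $2\varepsilon$ of $\pi(x)^{(N)}$;
- $\pi(x)$;
- the compression of $\pi(x)^{(N)}$ by $\pi(1-e)$, which has $\pi(x)$ as a direct summand and is $\prec_\varepsilon\pi(x)$;
- $c$.

Hence $c$ is a model for $y$ in $C_1$ with error below $3\varepsilon$.

*Step 2. We perturb $c$ to a tuple that has $y$ as a quotient.* Let $\mathcal N=C_1$ if $B$ is nuclear. Otherwise embed $C_1$ unitally in $\mathcal N=\mathcal O_2$. By Lemma 3.1(2) there is an isometry $w\in M_{km,1}(\mathcal N)$ with $\|(c\otimes1_m)w-wy\|<3\varepsilon$. Increasing $m$ by one, we may assume that the range of $w$ is orthogonal to the last copy of $c$.

Put $E=M_m(\mathcal N)$ and $f=ww^*\in M_k(E)$. Put $D_2=(1-f)M_k(E)(1-f)$, a full corner. Then
$$c'=(1-f)c(1-f)+wyw^*\quad\text{satisfies}\quad\|c'-c\|<6\varepsilon .$$
Let $\lambda:L\to E$ be a surjection as in Lemma 3.5, and regard $M_k(L^\sim)$ as a subalgebra of $M_k(\mathcal Z)$. Write $\tilde\lambda:M_k(L^\sim)\to M_k(E)$ for the induced unital map, and $s:M_k(L^\sim)\to M_k$ for the scalar part. Define
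$$C=\{l\in M_k(L^\sim):\ \tilde\lambda(l)=d+wbw^*\text{ with }d\in D_2,\ b\in C_1\text{ and }\chi(b)=s(l)\}.$$
As a unital subalgebra of $M_k(\mathcal Z)$, the algebra $C$ is exact and quasidiagonal. Since $(s,\tilde\lambda)$ maps onto $M_k\oplus M_k(E)$, the map $l\mapsto(d,b)$ gives an extension
$$0\to M_k(\ker\lambda)\to C\to D_2\oplus C_1\to0 .$$
The statements on nuclearity and the UCT follow from the two extensions and 2.6(c). Here $\ker\lambda$ satisfies the UCT when $E$ does, because $L$ is contractible.

Lift $c'-c$ to a tuple $z_0$ in $M_k(L)$ with $\|z_0\|<6\varepsilon$, and put $z=c+z_0$. Then $z$ lies in $C$, and its component in $C_1$ is $y$. Consider the irreducible representations of $C$.

- One that is nonzero on $M_k(\ker\lambda)$ extends to $M_k(L^\sim)$. It therefore sends $z$ to within $6\varepsilon$ of a multiple of $c$.
- One that factors through $D_2$ sends $z$ to a tuple that has $c$ as a direct summand and is $\prec_{3\varepsilon}c$.
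- Those that factor through $C_1$ were treated in Step 1.

Thus $\omega_C(z)\le6\varepsilon$.

*Step 3. We join the two constructions.* A contraction of $L$ gives a point-norm continuous path of unital endomorphisms $\kappa_t$ of $M_k(L^\sim)$. They fix $M_k$, and $\kappa_0=s$ and $\kappa_1=\mathrm{id}$. For $l\in C$ with component $b\in C_1$, define $\phi_0(l)\in C([0,2],M_N(B)\otimes\mathcal Z)$ by
$$\phi_0(l)(t)=\begin{cases}b(t)\otimes1,&0\le t\le1,\\ (1-e)b(1)(1-e)\otimes1+v\,\kappa_{t-1}(l)\,v^*,&1\le t\le2.\end{cases}$$
In the second line, $v$ has entries in $B\otimes1$ and $\kappa_{t-1}(l)$ has entries in $1\otimes\mathcal Z$. The two formulas agree at $t=1$ because $\chi(b)=s(l)$. So $\phi_0$ is a unital homomorphism $C\to B\otimes Z_N\otimes\mathcal Z$. For $t\ge1$,
$$\phi_0(z)(t)=x'\otimes1+v\,\kappa_{t-1}(z_0)\,v^* .$$
Therefore $\|\phi_0(z)-x\otimes1\otimes1\|<8\varepsilon$. Compose with a unital embedding $Z_N\otimes\mathcal Z\to\mathcal Z$ to obtain $\phi$.

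We have $v^*\phi_0(l)(2)v=1_B\otimes l$. So for every proper ideal $I$ of $B$, the induced map $C\to(B/I)\otimes\mathcal Z$ is injective. Every ideal of $B\otimes\mathcal Z$ has the form $I\otimes\mathcal Z$, and so $\phi$ is full. ∎

To pass to limits, we describe the classes $\mathcal S_j$ by conditions that survive small perturbations.

**Definition 3.7.** Fix finitely many contractions generating $Z_{2,3}$. A tuple $x$ in a unital algebra $D$ is *$(j,\varepsilon)$-good* if the first $j$ of the following conditions hold.

(G1) $\omega_D(x)<\varepsilon$, and some unital homomorphism $Z_{2,3}\to D$ sends the generators to elements that commute with $x$ to within less than $\varepsilon$.

(G2) There are ucp maps $\alpha:D\to M_n$ and $\beta:M_n\to D$ with $\|\beta\alpha(x)-x\|<\varepsilon$.

(G3) $x\otimes1\subset_\varepsilon K$ for a unital subalgebra $K\subset D\otimes\mathcal O_\infty$ that is a UCT Kirchberg algebra with finitely generated K-theory.

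(G4) There are $I\in\mathcal I$, a homomorphism $\iota:I\to D$ and $m>1/\varepsilon$ such that $p=\iota(1)$ satisfies $\|[p,x]\|<\varepsilon$, $pxp\subset_\varepsilon\iota(I)$ and $m[1-p]\le[p]$.

If $x$ is $(j,\varepsilon)$-good, then any tuple within $\eta$ of a tuple of entries of $x$ is $(j,\varepsilon+2\eta)$-good.

**Lemma 3.8.** *Let $D$ be a nonzero subalgebra of an exact quasidiagonal algebra $A$, and suppose $D$ has a unit.*

*(1) $D\in\mathcal S_j$ if and only if every tuple in $D$ is $(j,\varepsilon)$-good for every $\varepsilon>0$.*

*(2) If $x$ is $(j,\varepsilon)$-good in $D$, there are a finite set $W\subset D$ and $\eta>0$ with the following property. Let $D'\subset A$ be a subalgebra with a unit such that $\|1_{D'}-1_D\|<\eta$ and $W\subset_\eta D'$. Then every tuple $x'$ in $D'$ with $\|x'-x\|<\eta$ is $(j,\varepsilon)$-good in $D'$.*

**Proof.** (1) Necessity follows from Lemma 3.3(2), from 2.6(e) applied to $D\otimes\mathcal O_\infty$, and from the definitions.

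Conversely, (G1) implies that each self-adjoint element has the same norm in all irreducible representations. So $D$ is simple, and it is $\mathcal Z$-stable by 2.6(g). Condition (G2) gives nuclearity.

Assume (G3). A finite subset of $D\otimes\mathcal O_\infty^{\otimes\infty}$ nearly involves only a tuple of $D$ and the first $n$ copies of $\mathcal O_\infty$. Choose $K$ using the next copy. Then $K\otimes\mathcal O_\infty^{\otimes n}$ nearly contains the finite set. By 2.6(c), $D\otimes\mathcal O_\infty$ satisfies the UCT, and hence so does $D$.

Finally, (G4) and strict comparison give TAI, since quotients of algebras in $\mathcal I$ are locally in $\mathcal I$.

(2) After conjugating $D'$ by a unitary close to $1$, we may assume that the units agree. Take a model $c$ with error below $\varepsilon$, and put the entries of the isometry from Lemma 3.2(2) into $W$. This isometry can be perturbed to one over $D'$, which gives the lower relation. The upper relation holds for $x$ in a faithful representation of $1_DA1_D$. It therefore holds there for $x'$, and so in all representations of $D'$ by Lemma 3.1(1).

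For (G2), extend $\alpha$ to $1_DA1_D$ and perturb the Choi matrix of $\beta$ into $M_n(D')$. The remaining conditions persist by weak semiprojectivity, 2.6(e), and by perturbing partial isometries. ∎

**Lemma 3.9.** *Let $A$ be exact and quasidiagonal, and let $(a_m)$ be dense in $A_{sa}$. For each $n$, let $D_n\subset A$ be a nonzero subalgebra with a unit, and let $y_n$ be a $(j,\varepsilon_n)$-good tuple in $D_n$, where $\varepsilon_n\to0$. Let $F_n\subset(D_n)_{sa}$ be finite and let $0<\eta_n<\frac14$. Suppose that:*

*(i) $F_n$ contains the entries of $y_n$, and $(F_n,3\eta_n)$ serves as $(W,\eta)$ for $y_n$ in Lemma 3.8(2);*

*(ii) $\mathrm{dist}(a_m,F_n)<\mathrm{dist}(a_m,D_n)+1/n$ for $m\le n$;*

*(iii) $\eta_{n+1}\le\eta_n/2$, $\|1_{D_{n+1}}-1_{D_n}\|<\eta_n$, and each element of $F_n$ is within $\eta_n$ of an entry of $y_{n+1}$.*

*Then $S=\{a\in A:\mathrm{dist}(a,D_n)\to0\}$ belongs to $\mathcal S_j$. Its unit is $\lim1_{D_n}$, and $F_n\subset_{2\eta_n}S$ for all $n$.*

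Once $D_n$ and $y_n$ are given, (i) and (ii) hold whenever $F_n$ is large enough and $\eta_n$ is small enough.

**Proof.** Clearly $S$ is a C\*-algebra with the stated unit. By (i) and (iii), each element of $F_n$ starts a Cauchy sequence running through $F_{n+1},F_{n+2},\dots$. Its limit lies in $S$, within $2\eta_n$ of that element.

By (i), $y_n$ is therefore within $2\eta_n$ of a tuple $y_n'$ that is $(j,\varepsilon_n)$-good in $S$. By (ii), any tuple in $S$ is, for large $n$, arbitrarily close to a tuple from $F_{n-1}$. It is then close to a tuple of entries of $y'_n$. Apply Lemma 3.8(1). ∎

**Proposition 3.10.** *Let $j\le3$. Let $B$ be unital, exact, quasidiagonal and $\mathcal Z$-stable. Assume that $B$ is nuclear if $j\ge2$, and that it satisfies the UCT if $j=3$. If $\omega_B(x)<\varepsilon$, then $x\subset_{9\varepsilon}S$ for some subalgebra $S\in\mathcal S_j$ with $1_S=1_B$.*

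**Proof.** We first find a full unital subalgebra $D\subset B$ and a $(j,64\varepsilon)$-good tuple $y$ in $D$ with $\|x-y\|<8\varepsilon$.

Take $C,z,\phi$ from Lemma 3.6. The map $\phi\otimes\mathrm{id}_{\mathcal Z}$ is also full. Identify $B\otimes\mathcal Z\otimes\mathcal Z$ with $B$ as in 2.6(g). Let $D$ and $y$ be the images of $C\otimes\mathcal Z$ and $z\otimes1$. Then $\omega_D(y)<8\varepsilon$ by Lemma 3.3(1), so (G1) holds. If $j\geq 2$, then $D$ is nuclear and (G2) holds.

Suppose $j=3$. Apply Lemma 3.6 to $(D,y)$, and use $\mathcal Z\otimes\mathcal O_\infty\cong\mathcal O_\infty$. We obtain a nuclear UCT algebra $C'$ and a full unital homomorphism $\phi':C'\to D\otimes\mathcal O_\infty$ with $y\otimes1\subset_{64\varepsilon}\phi'(C')$.

By 2.6(e) and the UCT, there is a unit-preserving KK-equivalence from $C'$ to a unital UCT Kirchberg algebra $K$. By 2.6(d), $\phi'$ is approximately unitarily equivalent to a composition $C'\to K\to D\otimes\mathcal O_\infty$ of unital homomorphisms. Approximating $K$ as in 2.6(e) gives (G3).

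Now put $D_1=D$ and $y_1=y$. Given $D_n$ and $y_n$, choose $F_n$ and $\eta_n$ satisfying (i) and (ii) of Lemma 3.9, with $2\eta_1<\varepsilon$ and $\eta_n\le\eta_{n-1}/2$. Since $D_n$ is full in $B$, Lemma 3.3(2) gives $\omega_B(F_n)=0$. So the construction above applies to the tuple $F_n$, with $\eta_n/8$ in place of $\varepsilon$. It produces $D_{n+1}$ and a $(j,8\eta_n)$-good tuple $y_{n+1}$ satisfying (iii). Lemma 3.9 gives $S$. ∎

The next two lemmas deal with the class $\mathcal S_4$.

**Lemma 3.11.** *Let $A$ be locally in $\mathcal H$.*

*(1) If $A$ has the ideal property, then it has the quasidiagonal ideal property, and its ideals satisfy the UCT.*

*(2) If $A$ is unital and has no finite-dimensional representation, then it has tracial interpolation.*

**Proof.** An algebra $C\in\mathcal H$ has compact Hausdorff spectrum. The normalized trace of a projection over $C$ is a locally constant function on this spectrum.

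(1) Let $I$ be an ideal, and let $F\subset A$ and $F_0\subset I$ be finite. Approximate the elements of $F_0$ by sums $\sum a_le_lb_l$, with projections $e_l\in I$. Choose $C\in\mathcal H$ nearly containing $F$ and all the $a_l,e_l,b_l$. The $e_l$ are close to projections $e'_l\in C$, which also lie in $I$.

The $e_l'$ have clopen supports. So they generate a direct summand $pC\subset I$, with $p$ central in $C$. The projection $p$ nearly commutes with $F$, and $pC$ nearly contains $F_0$. This gives the required approximate unit. It also shows that $I$ is locally of type I, so 2.6(c) applies.

(2) Write $f(\tau)=\tau(a)$ with $a\in A_{sa}$, and choose $\varepsilon>0$ with $f+2\varepsilon<\hat g_1,\hat g_2$. Choose unital subalgebras $C_n\in\mathcal H$ with $\mathrm{dist}(b,C_n)\to0$ for all $b\in A$. Choose self-adjoint $a_n\in C_n$ with $a_n\to a$. Represent $g_1,g_2$ in $K_0(C_n)$ by approximating fixed projections.

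Traces on the $C_n$, extended to states on $A$, can cluster only at traces. Likewise, representations of the $C_n$ of bounded dimension, extended to ucp maps on $A$, would cluster at a representation of $A$. So for large $n$ we have $\|a-a_n\|<\varepsilon$ and $\hat a_n+2\varepsilon<\hat g_1,\hat g_2$ on $T(C_n)$, and all irreducible representations of $C_n$ have dimension greater than $1/\varepsilon$.

Split the spectrum of $C_n$ into clopen sets on which $\hat g_1$ and $\hat g_2$ are constant. On each set take the class with the smaller value. This defines $g_0\in K_0(C_n)$.

There is also $u\in K_0(C_n)$ with $0<\hat u<\varepsilon$. On homogeneous summands use the trivial line bundle. On a quotient of $M_l(I_k)$ whose spectrum contains an endpoint, use a minimal projection of $M_l$. Then $g=g_0-u$ satisfies $f<\hat g<\hat g_1,\hat g_2$ on $T(A)$. ∎

**Lemma 3.12.** *Let $B_0\subset B_1\subset\cdots$ be finite direct sums of algebras in $\mathcal S_3$, with a common unit and with $B_0$ simple. Suppose that $B=\overline{\bigcup B_m}$ has tracial interpolation. Then each finite subset of $B_0$ is arbitrarily close to a subalgebra of $B$ that lies in $\mathcal S_4$ and contains $1_B$.*

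**Proof.** By 2.6(f), there are $B_m^\sharp\in\mathcal S_3$ with $KT_u(B_m^\sharp)\cong KT_u(B_m)$. We take $B_0^\sharp=B_0$. Applying 2.6(f) to each summand of $B_m$, we realize these isomorphisms by unital homomorphisms $\iota_m:B^\sharp_m\to B_m$, with $\iota_0=\mathrm{id}$. Faithfulness of traces is automatic, since $B_m^\sharp$ is simple.

The five lemma, applied to the Bockstein and determinant sequences, shows that $\underline KT_u(\iota_m)$ is an isomorphism. So there are unital homomorphisms $\theta_m:B_m^\sharp\to B_{m+1}^\sharp$ such that $\iota_{m+1}\theta_m$ and $\iota_m$, as maps into $B_{m+1}$, agree on $\underline KT_u$. By 2.6(f) in each summand, these two maps are approximately unitarily equivalent.

A one-sided intertwining now gives a unital embedding of $B^\sharp=\lim(B_m^\sharp,\theta_m)\in\mathcal S_3$ into $B$. It can be made as close as we like to the identity on the given finite set. By continuity, $KT_u(B^\sharp)\cong KT_u(B)$. Hence $B^\sharp$ has tracial interpolation.

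It remains to check the conditions of 2.6(i). By strict comparison, $K_0(B^\sharp)^+=\{0\}\cup\{g:\hat g>0\}$.

- Let $h_1,h_2\le g_1,g_2$. We may assume all four inequalities are strict. The trace space is a simplex, so some continuous affine $f$ has $\hat h_1,\hat h_2<f<\hat g_1,\hat g_2$. Tracial interpolation then gives Riesz interpolation.
- Taking $f=0$ repeatedly gives an infinite strictly decreasing sequence of positive classes. So $K_0/\mathrm{tor}\not\cong\mathbb Z$.
- Let $\tau$ be an extreme trace. Then $\min_i\hat g_i(\tau)$ is the supremum of $f(\tau)$ over continuous affine $f<\hat g_1,\hat g_2$. By tracial interpolation, it is also the supremum of $\hat g(\tau)$ over $g\le g_1,g_2$. This means that $\tau$ induces an extreme state [Go1, 12.14].

Thus $B^\sharp\in\mathcal S_4$. ∎

**Proposition 3.13.** *Let $j\le4$. Let $A$ be exact, quasidiagonal and locally a finite direct sum of algebras in $\mathcal S_j$. Then $A$ is the closure of an increasing union of such direct sums.*

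**Proof.** Call a finite direct sum of algebras in $\mathcal S_j$ an *$\mathcal S_j$-sum*. Let $B$ be one, and let $q\in B$ be a nonzero projection. The conclusion of Proposition 3.10 holds in $qBq$ for our $j$. For $j=4$, first apply that proposition with $j=3$, and then Lemma 3.12. This is legitimate because $qBq$ has tracial interpolation, by 2.6(i) and Lemma 3.11(2).

*Claim.* Let $D_1\subset\dots\subset D_n\subset A$ be $\mathcal S_j$-sums, $D_k=\bigoplus_{i=1}^{t_k}D_{k,i}$. Let finite sets $F_{k,i}\subset (D_{k,i})_{sa}$ and $\eta>0$ be given. Then there are a finite $G\subset (D_n)_{sa}$ and $\delta>0$ with the following property. Every $\mathcal S_j$-sum $B\subset A$ with $G\subset_\delta B$ contains $\mathcal S_j$-sums $D_1'\subset\dots\subset D_n'$, with $D'_k=\bigoplus_{i=1}^{t_k}D'_{k,i}$, such that
$$F_{k,i}\subset_\eta D'_{k,i},\qquad\|1_{D'_{k,i}}-1_{D_{k,i}}\|<\eta .$$

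We use induction on $n$, the case $n=0$ being empty. Let $(G',\delta')$ work for $D_1,\dots,D_{n-1}$. Enlarge each $F_{n,i}$ to contain the components of $G'$ in $D_{n,i}$. Fix $\eta'<\min(\eta,\delta'/t_n)$.

Each tuple $F_{n,i}$ is $(1,\eta'/10)$-good in $D_{n,i}$. Apply Lemma 3.8(2). For $G$ large and $\delta$ small, $B$ contains mutually orthogonal projections $q_i$ within $\eta'$ of the $1_{D_{n,i}}$. It also contains tuples $x_i$ in $q_iBq_i$ within $\eta'/10$ of $F_{n,i}$, with $\omega_{q_iBq_i}(x_i)<\eta'/10$.

By the first paragraph there are $D'_{n,i}\in\mathcal S_j$ in $q_iBq_i$, with unit $q_i$, such that $F_{n,i}\subset_{\eta'}D'_{n,i}$. Then $G'\subset_{\delta'}D_n'$. The induction hypothesis, applied inside $D'_n$, proves the Claim.

Let $(a_m)$ be dense in $A_{sa}$. We construct chains of $\mathcal S_j$-sums
$$D_1^{(n)}\subset\dots\subset D_n^{(n)}\subset A,$$
with a chosen tuple in each summand, so that the number of summands of $D^{(n)}_k$ does not depend on $n$. All tuples in the summands are $(j,1/n)$-good by Lemma 3.8(1).

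Given the $n$th chain, choose finite sets in its summands and a tolerance $\eta_n\le\eta_{n-1}/2$ satisfying (i) and (ii) of Lemma 3.9. Require also that $2t_n\eta_n<1/n$. Take $(G,\delta)$ from the Claim. Choose $D_{n+1}^{(n+1)}$ containing $G$ to within $\delta$ and $a_1,\dots,a_n$ to within $1/n$. The Claim supplies the rest of the next chain.

In the summands of $D_k^{(n+1)}$ with $k\le n$, choose the tuples so that (iii) of Lemma 3.9 holds. In the summands of $D^{(n+1)}_{n+1}$, let the tuples list the components of the approximants of $a_1,\dots,a_n$.

By Lemma 3.9, applied to each summand,
$$S_k=\{a\in A:\ \mathrm{dist}(a,D_k^{(n)})\to0\text{ as }n\to\infty\}$$
is an $\mathcal S_j$-sum. Clearly $S_k\subset S_{k+1}$. Also $a_1,\dots,a_n$ are within $2/n$ of $S_{n+1}$, so the union is dense. ∎

## 4. Main Theorems

**Theorem 4.1.** *Let $A$ be a separable, exact, quasidiagonal, $\mathcal Z$-stable C\*-algebra. The following are equivalent.*

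*(1) $A$ is an inductive limit of finite direct sums of unital simple C\*-algebras.*

*(2) Every ideal of $A$ has an approximate unit of projections that is quasicentral in $A$.*

*In this case the summands can be chosen $\mathcal Z$-stable. They can also be chosen nuclear if $A$ is nuclear, and with the UCT if, in addition, all ideals of $A$ satisfy the UCT.*

**Proof.** Assume (1). Replacing the terms by their images, write $A=\overline{\bigcup A_n}$. An ideal $I$ is the closure of $\bigcup(I\cap A_n)$, and $I\cap A_n$ is a direct summand of $A_n$. The units of these summands give (2).

Assume (2), and let $j=1,2$ or $3$ according to the hypotheses on $A$. Every tuple of $A$ is close to a tuple $x$ in a corner $pAp$. Apply Lemma 3.4 in $pAp$ to obtain projections $q_i$.

Each $q_iAq_i$ satisfies the hypotheses of Proposition 3.10. For $j=3$, it satisfies the UCT because it is Morita equivalent to an ideal of $A$. So there are $S_i\in\mathcal S_j$ in $q_iAq_i$ with $q_ixq_i\subset_{9\varepsilon}S_i$. Then $x\subset_{10\varepsilon}\bigoplus S_i$. Now apply Proposition 3.13. ∎

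**Theorem 4.2.** *For a separable C\*-algebra $A$, the following are equivalent.*

*(1) $A$ is a $\mathcal Z$-stable ATAI algebra.*

*(2) $A$ is a $\mathcal Z$-stable $\mathcal{AHD}$ algebra with the ideal property.*

*(3) $A$ is $\mathcal Z$-stable, has the ideal property, and is locally in $\mathcal H$.*

*(4) $A$ is nuclear, stably finite and $\mathcal Z$-stable. Every ideal satisfies the UCT and has a quasicentral approximate unit of projections. Every nonzero corner $pAp$ has tracial interpolation.*

**Proof.** (1)⇒(2) is [CJL, Theorem 4.1], and (2)⇒(3) is clear.

(3)⇒(4). Nuclearity and stable finiteness are local properties. Each corner is locally in $\mathcal H$, and it has no finite-dimensional representation because it is $\mathcal Z$-stable. The rest is Lemma 3.11.

(4)⇒(1). We first show that $A$ is quasidiagonal. Let $\|a\|=1$ and $0<t<1$. The ideal generated by $(a^*a-t^2)_+$ contains a nonzero projection. This projection generates an ideal $J$, which has a maximal ideal $M$. The element $a$ acts on $J/M$ as a multiplier of norm at least $t$.

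Compression by the complements of a quasicentral approximate unit of projections of $M$ embeds $A/M$ in $\prod A/\bigoplus A$. So $A/M$ is stably finite. By 2.6(c) and (h), the unital corners of the simple algebra $J/M$ are quasidiagonal.

Compress $A/M$ by a quasicentral approximate unit of projections of $J/M$, and then map the corners almost multiplicatively and almost isometrically into matrices. This gives asymptotically multiplicative completely positive contractions from $A$ into matrices that have norm at least $t$ on $a$ in the limit. Taking direct sums of such maps shows that $A$ is quasidiagonal.

By Theorem 4.1, $A=\overline{\bigcup A_n}$, where each $A_n$ is a finite direct sum of algebras in $\mathcal S_3$. Let $S$ be a summand of $A_n$, with unit $q$. Apply Lemma 3.12 to
$$S\subset qA_{n+1}q\subset qA_{n+2}q\subset\cdots\subset qAq .$$
Every finite subset of $S$ is then arbitrarily close to a subalgebra of $qAq$ in $\mathcal S_4$. Hence $A$ is locally a finite direct sum of algebras in $\mathcal S_4$. Proposition 3.13 with $j=4$ finishes the proof. ∎

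**Corollary 4.3.** *(A) Let $A$ and $B$ be separable and satisfy condition (4) of Theorem 4.2. Then every isomorphism $Inv(A)\to Inv(B)$ is induced by an isomorphism $A\to B$.*

*(B) Every separable $\mathcal Z$-stable locally homogeneous algebra with the ideal property is ATAI and $\mathcal{AHD}$. No bound on the dimensions of the spectra is needed.*

*(C) The class of Theorem 4.2 is closed under inductive limits of sequences.*

**Proof.** (A) By Theorem 4.2, $A$ and $B$ are $\mathcal{AHD}$ algebras with the ideal property. For these, the statement is the main theorem of [GJL], recalled in [CJL, Proposition 3.11].

(B) This is the implication from (3) to (1) and (2).

(C) The three properties in (3) pass to inductive limits. ∎

Part (C) may be compared with [DE], where it is shown that an inductive limit of AH algebras need not be AH.

**Remark 4.4.** (a) $\mathcal Z$-stability cannot be dropped from Theorem 4.1. Let $S\subset B(H)$ be a unital simple A$\mathbb T$ algebra with $K_1(S)\ne0$, and put $A=S+\mathcal K$. Then $A$ is nuclear and quasidiagonal, with the quasidiagonal ideal property.

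Suppose $A=\overline{\bigcup A_n}$, with each $A_n$ a finite direct sum of unital simple algebras. The algebras $\mathcal K\cap A_m$ are finite-dimensional summands of the $A_m$, and they exhaust $\mathcal K$. So every summand of every $A_n$ has a nonzero finite-dimensional representation. Then $A$ is AF, which contradicts $K_1(A)\neq0$.

(b) The ideal property cannot replace condition (2) of Theorem 4.1. Quasidiagonal extensions have pure exact K-theory sequences [BD]. There are ASH algebras of real rank zero for which purity fails [AEGL], and their tensor products with $\mathcal Z$ are counterexamples.

(c) Tracial interpolation cannot be dropped from Theorem 4.2(4), since $\mathcal Z$ satisfies all the other conditions.
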